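\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{mainproblem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\hp}{\widehat{\phi}}
\newcommand{\W}[1]{\mathcal{W}^{-2,#1}(\Omega)}

\begin{document}

\title{\Large A short existence proof for the Cahn-Hilliard equation\\
with a chemical potential dependent mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Grasselli, Miranville,
Rossi, and Schimperna for the non-viscous Cahn-Hilliard equation whose
mobility is a function of the chemical potential. It uses one Galerkin scheme
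and one passage to the limit, and it dispenses with two of the four original
hypotheses. The time integrability obtained is optimal: whenever the exponent
in the original statement exceeds ours, that statement has a counterexample.
\end{abstract}

\section{Introduction}

This note concerns the \emph{generalized Cahn-Hilliard system}
\begin{equation}\label{e:intro}
\chi_t-\Delta\alpha(w)=0,\qquad w=-\Delta\chi+\phi(\chi)
\qquad\text{in }\Omega\times(0,T),
\end{equation}
with no-flux conditions on the boundary of a bounded domain
$\Omega\subset\R^3$. Here $\phi$ is the derivative of a possibly singular
potential, and the mobility $\alpha'(w)$ is comparable to $1+|w|^{2p}$ for
some $p\ge0$. A linear $\alpha$ gives the classical model of phase separation
\cite{CH}, while nonlinear ones come from the theory of
\textsc{M.~E.~Gurtin} \cite{Gu}.

The viscous version of \eqref{e:intro} was analyzed in \cite{Ro}. Existence
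for \eqref{e:intro} itself is the main result of \textsc{M.~Grasselli},
\textsc{A.~Miranville}, \textsc{R.~Rossi}, and \textsc{G.~Schimperna}
\cite[Thm.~1]{GMRS}. Their proof adds viscosity, truncates $\alpha$ and
$\phi$, and solves the resulting problem by means of \cite{Ro}. After further
regularity estimates, which use maximal parabolic regularity, the three
parameters are removed one at a time. Mobilities depending on the chemical
potential were later also treated by \textsc{M.~Heida} \cite{He}, through
generalized gradient flows and Young measures.

Our purpose is to obtain a solution of \eqref{e:intro} directly as a limit of
solutions of ordinary differential equations (Theorem~\ref{th:1}). Three
observations make this possible.
\begin{enumerate}
\item If the Yosida parameter is the inverse of the first eigenvalue
discarded by the Galerkin scheme, then projecting does not increase the convex
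part of the energy. Hence one approximation parameter is enough.
\item The resulting convexity inequality, tested with two constants, bounds
$w$ in terms of the dissipation. No growth condition on $\phi$ and no
interpolation are needed.
\item The same inequality shows that, at almost every fixed time, the
approximate chemical potentials have exactly one weak cluster point in
$H^1(\Omega)$. This gives their strong convergence.
\end{enumerate}

One point of \cite[Thm.~1]{GMRS} has to be corrected. For part of the range
of parameters, the time integrability stated there for $\alpha(w)$ is false,
even for the quartic potential (Theorem~\ref{th:2}). In that part of the range
we prove the result with the best possible exponent. In the remaining part,
Theorem~\ref{th:1} contains the result as stated. Remark~\ref{r:compare} gives
the exact comparison.

Several ingredients are borrowed. Galerkin and Yosida approximations are
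commonly combined, with two successive limits (see, e.g., \cite{CS}), although
we know of no earlier use of the above coupling. The control of the mean
chemical potential through the conserved mass goes back to \cite{KNP}. The use
of $|w|^pw$, and of a fifth power as a multiplier, comes from \cite{GMRS}.
Lemma~\ref{l:2} is a variant of a classical fact on subdifferentials, proved by
the resolvent comparison of \cite[Ch.~II]{Br}. The compactness step is an
elementary relative of the criteria for convergence in measure of \cite{RS},
and it is carried out with the truncation device of \cite{BL}.

Section~\ref{s:2} contains the notation and two lemmas, and Section~\ref{s:3}
the statements. Existence is proved in Section~\ref{s:4}. The counterexample,
which is independent of that proof, is given in Section~\ref{s:5}.

\section{Preliminaries}\label{s:2}

\paragraph{Notation and functional setup.}
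Let $\Omega\subset\R^3$ be a smooth bounded domain. We write $\|\cdot\|_q$ for
the norm of $L^q(\Omega)$, $(u,v)$ for $\io uv$, and $m(v)$ for the mean value
of $v$. We set
\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad
Z:=\{v\in H^2(\Omega):\ \partial_nv=0\}.
\]
The Neumann Laplacian $A:V\to V'$ is given by
$\langle Au,v\rangle=(\nabla u,\nabla v)$, and it extends to $A:H\to Z'$. Let
$\mathcal N$ be its inverse between the elements of zero mean of $Z'$ and of
$H$. For $q\ge2$, the space $\W{q}$ consists of the $v\in Z'$ of zero mean with
$\mathcal Nv\in L^q(\Omega)$, and is normed by $\|\mathcal Nv\|_q$. Since
$\mathcal NAu=u-m(u)$,
\begin{equation}\label{e:A}
A:L^q(\Omega)\to\W{q}\quad\text{is bounded.}
\end{equation}

Besides the Rellich theorem and the Poincar\'e-Sobolev inequality
$\|v-m(v)\|_6\le C\|\nabla v\|_2$, we use two classical results.
\begin{itemize}
\item \emph{Elliptic regularity} \cite[Ch.~2]{Gr}. If $u\in V$ and
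$Au\in L^6(\Omega)$, then $u\in Z\cap W^{2,6}(\Omega)$ and
$\|u\|_{W^{2,6}(\Omega)}\le C(\|Au\|_6+\|u\|_6)$.
\item \emph{The Aubin-Lions-Simon lemma} \cite[Cor.~4]{Si}. A bounded sequence
in $L^\infty(0,T;V)$ whose time derivatives are bounded in $L^\rho(0,T;Z')$,
for some $\rho>1$, is relatively compact in $C^0([0,T];H)$.
\end{itemize}

\paragraph{A convex functional and its approximation.}
Let $I$ be an open interval and let $\beta:I\to\R$ be continuous,
non-decreasing, and onto. Let $\hb\ge0$ be a primitive of $\beta$, extended by
its limits at the finite endpoints of $I$ and by $+\infty$ outside
$\overline I$. Thus $\hb$ is convex and lower semicontinuous on $\R$.

Let $\{e_j\}_{j\ge0}$ be an orthonormal basis of $H$ with $Ae_j=\mu_je_j$ and
$0=\mu_0<\mu_1\le\mu_2\le\dots$ For $n\ge1$, let $P_n$ be the orthogonal
projection of $H$ onto $V_n:=\operatorname{span}\{e_0,\dots,e_{n-1}\}$. This
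space lies in $C^1(\overline\Omega)$ and contains the constants. We use the
Moreau-Yosida regularization \emph{with parameter $1/\mu_n$}, namely
\begin{equation}\label{e:moreau}
\hb_n(r):=\min_{s\in\R}\Big\{\hb(s)+\frac{\mu_n}{2}|r-s|^2\Big\}.
\end{equation}
Recall from \cite[Ch.~II]{Br} that $\hb_n$ is convex, has a Lipschitz
continuous derivative $\beta_n$, and increases pointwise to $\hb$ as
$n\to\infty$. For $v\in V$, we put
\[
\Psi(v):=\frac12\|\nabla v\|_2^2+\io\hb(v),\qquad
\Psi_n(v):=\frac12\|\nabla v\|_2^2+\io\hb_n(v).
\]

\begin{lemma}\label{l:1}
The following properties hold.
\begin{enumerate}
\item[\rm(i)] $\Psi_n(P_nv)\le\Psi(v)$ for all $v\in V$.
\item[\rm(ii)] If $u\in V_n$ and $z=Au+P_n\beta_n(u)$, then
$\Psi_n(u)+(z,v-u)\le\Psi(v)$ for all $v\in V$.
\item[\rm(iii)] If $u_k\weakto u$ in $V$ and $n_k\to\infty$, then
$\Psi(u)\le\liminf_k\Psi_{n_k}(u_k)$.
\end{enumerate}
\end{lemma}

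\begin{proof}
Choosing $r=P_nv(x)$ and $s=v(x)$ in \eqref{e:moreau}, we get
\[
\io\hb_n(P_nv)\le\io\hb(v)+\frac{\mu_n}2\|v-P_nv\|_2^2
\le\io\hb(v)+\frac12\|\nabla(v-P_nv)\|_2^2 .
\]
Since $\nabla P_nv$ and $\nabla(v-P_nv)$ are orthogonal, (i) follows. In (ii),
$z\in V_n$ is the gradient at $u$ of the convex function $\Psi_n|_{V_n}$. Hence
$(z,v-u)=(z,P_nv-u)\le\Psi_n(P_nv)-\Psi_n(u)$, and we apply (i). Finally, each
$\Psi_j$ is convex and continuous on $V$, so that
$\Psi_j(u)\le\liminf_k\Psi_j(u_k)\le\liminf_k\Psi_{n_k}(u_k)$. Letting
$j\to\infty$ gives (iii) by monotone convergence.
\end{proof}

\paragraph{From the variational inequality to the equation.}
In the next lemma, one family of competitors yields both the Euler-Lagrange
equation and an $L^6$ estimate.

\begin{lemma}\label{l:2}
Let $u\in V$ and $z\in L^6(\Omega)$ satisfy
\begin{equation}\label{e:vi}
\Psi(u)+(z,v-u)\le\Psi(v)\qquad\text{for all }v\in V.
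\end{equation}
Then $u\in I$ a.e.\ in $\Omega$, $\|\beta(u)\|_6\le\|z\|_6$, and
$Au+\beta(u)=z$.
\end{lemma}

\begin{proof}
Taking a constant $v\in I$ shows that $\Psi(u)<\infty$. For $s\in(0,1)$, the
map $r\mapsto r+s\beta(r)^5$ is a bijection of $I$ onto $\R$ with
$1$-Lipschitz inverse. Given $\psi\in V$, we can therefore define $v_s\in V$,
with values in $I$, by
\[
v_s+s\,b_s^5=u+s\psi,\qquad b_s:=\beta(v_s).
\]
Then $b_s^5\in V$ and $|\nabla v_s|\le|\nabla(u+s\psi)|$. Moreover,
$\hb(v_s)-\hb(u)\le b_s(v_s-u)$ by convexity. We insert $v=v_s$ in
\eqref{e:vi}, use $v_s-u=s(\psi-b_s^5)$, and divide by $s$. This gives
\begin{equation}\label{e:s}
\io(b_s-z)(b_s^5-\psi)\le(\nabla u,\nabla\psi)+\frac s2\|\nabla\psi\|_2^2 .
\end{equation}
By Young's inequality, the integrand is at least
$\frac12b_s^6-C(|z|^6+|\psi|^{6/5})$. Thus $\{b_s\}$ is bounded in
$L^6(\Omega)$. Consequently $v_s\to u$ in $L^{6/5}(\Omega)$, and a.e.\ along a
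sequence $s\searrow0$. Along this sequence, Fatou's lemma gives
$\liminf|\beta(v_s)|<\infty$ a.e. As $|\beta|$ blows up at the endpoints of
$I$, it follows that $u\in I$ and $b_s\to\beta(u)$ a.e., and that
$\beta(u)\in L^6(\Omega)$. Fatou's lemma, applied now to \eqref{e:s}, yields
\[
\io(\beta(u)-z)\beta(u)^5\le(\nabla u,\nabla\psi)+(\beta(u)-z,\psi)
\qquad\text{for all }\psi\in V.
\]
The right-hand side is linear in $\psi$ and bounded from below, so it
vanishes. This is the equation. The estimate follows from the choice $\psi=0$
and H\"older's inequality.
\end{proof}

\section{Main results}\label{s:3}

\subsection{A global existence result}

\paragraph{Assumptions on the nonlinearities.}
We keep only the first two hypotheses of \cite{GMRS}. The function
$\alpha:\R\to\R$ is differentiable and, for some $p\ge0$ and $C_1,C_2>0$,
\begin{equation}\label{H1}\tag{H1}
C_1(1+|r|^{2p})\le\alpha'(r)\le C_2(1+|r|^{2p})\qquad\text{for all }r\in\R.
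\end{equation}
The function $\phi$ is of class $C^1$ on $I=(a,b)$, where
$-\infty\le a<0<b\le+\infty$, and
\begin{equation}\label{H2}\tag{H2}
\lim_{r\searrow a}\phi(r)=-\infty,\qquad
\lim_{r\nearrow b}\phi(r)=+\infty,\qquad
\lim_{r\searrow a}\phi'(r)=\lim_{r\nearrow b}\phi'(r)=+\infty.
\end{equation}
Let $\hp$ be a primitive of $\phi$, extended to $\R$ in the same way as $\hb$.
The initial datum is required to satisfy
\begin{equation}\label{e:datum}
\chi_0\in V,\qquad\hp(\chi_0)\in L^1(\Omega),\qquad m_0:=m(\chi_0)\in I.
\end{equation}
The last condition is automatic when $\chi_0$ takes its values in $I$, as it
does in \cite{GMRS}. Finally, we set
\[
\rho_p:=\frac{2p+2}{2p+1}\in(1,2],\qquad
\kappa_p:=\frac{6p+6}{2p+1}\in(3,6].
\]

\paragraph{The existence result.}
For a given $T>0$, system \eqref{e:intro} is understood as follows.

\begin{mainproblem}\label{p:1}
Find $\chi\in L^\infty(0,T;V)\cap L^2(0,T;Z)$ and $w\in L^2(0,T;V)$, with
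$\chi\in I$ a.e.\ and $\alpha(w)\in L^1(0,T;L^{\kappa_p}(\Omega))$, such that
\begin{align}
\chi_t+A\alpha(w)&=0\quad\text{in }\W{\kappa_p},\ \text{a.e.\ in }(0,T),
\label{e:1}\\
A\chi+\phi(\chi)&=w\quad\text{a.e.\ in }\Omega\times(0,T).\label{e:2}
\end{align}
\end{mainproblem}

\noindent
Such a $\chi$ is absolutely continuous on $[0,T]$ with values in $Z'$, hence
weakly continuous with values in $V$.

\begin{maintheorem}\label{th:1}
Assume \eqref{H1}, \eqref{H2}, and \eqref{e:datum}. Then Problem~\ref{p:1} has
a solution such that $\chi(0)=\chi_0$ in $V$ and
\begin{align}
&\chi\in L^{2p+2}(0,T;W^{2,6}(\Omega))\cap L^\infty(0,T;V),
&&\chi_t\in L^{\rho_p}(0,T;\W{\kappa_p}),\label{e:regchi}\\
&w\in L^2(0,T;V),
&&\alpha(w)\in L^{\rho_p}(0,T;L^{\kappa_p}(\Omega)).\label{e:regw}
\end{align}
\end{maintheorem}

\subsection{Optimality of the time integrability}

\begin{maintheorem}\label{th:2}
Assume \eqref{H1} and let $\phi(r)=r^3-r$ on $I=\R$. There exists $\chi_0$
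satisfying \eqref{e:datum} such that, for every $T>0$ and every $\eta>\rho_p$,
no solution of Problem~\ref{p:1} with $\chi(0)=\chi_0$ has
$\alpha(w)\in L^\eta(0,T;L^{\kappa_p}(\Omega))$.
\end{maintheorem}

\begin{remark}\label{r:compare}
In \cite[Thm.~1]{GMRS} it is further assumed (hypotheses (H3) and (H4) there)
that
\begin{equation}\label{e:extra}
|\phi|^\sigma\le C(\hp+1)\ \text{ on }I,\qquad
\max\Big\{\frac{6p-3}{6p+2},0\Big\}<\sigma<1,
\end{equation}
with $\hp$ normalized to be non-negative. The conclusion is that of
Theorem~\ref{th:1}, with $2$ in place of $2p+2$ in \eqref{e:regchi}, and with
$\rho_p$ replaced by
\[
\eta_{p\sigma}:=\frac{6-\sigma}{(3-3\sigma)(2p+1)}.
\qquad\text{Note that}\qquad
\eta_{p\sigma}\le\rho_p\iff\sigma\le\frac{6p}{6p+5}.
\]
For $\sigma\le6p/(6p+5)$, that statement is therefore contained in
Theorem~\ref{th:1}. For every $\sigma>6p/(6p+5)$ it is false by
Theorem~\ref{th:2}, because $\phi(r)=r^3-r$ satisfies the first condition in
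\eqref{e:extra} for all $\sigma\in(0,1)$. Theorem~\ref{th:1} then gives all of
its assertions with $\eta_{p\sigma}$ replaced by the largest valid exponent.

The discrepancy arises in the sixth non-viscous estimate of
\cite[Sec.~4.1]{GMRS}. There, $\nabla(|w|^pw)$ is controlled only in
$L^2(0,T;H)$, so the argument yields the exponent
$\min\{\eta_{p\sigma},\rho_p\}$.

Theorem~\ref{th:1} also covers the logarithmic potential, which
\eqref{e:extra} excludes.
\end{remark}

\section{Proof of Theorem~\ref{th:1}}\label{s:4}

\paragraph{The approximation scheme.}
By \eqref{H2}, there is $\lambda>0$ with $\phi'\ge-\lambda$. We apply
Section~\ref{s:2} to
\[
\beta(r):=\phi(r)+\lambda r,\qquad\hb(r):=\hp(r)+\frac\lambda2r^2+K,
\]
where $K$ is so large that $\hb(r)\ge2\lambda r^2$ on $\R$. Such a $K$ exists
because $\hb$ is convex and $\beta'\to+\infty$ at any infinite endpoint of $I$.
We consider only those $n$ for which $\mu_n\ge4\lambda$. Then \eqref{e:moreau}
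gives $\hb_n(r)\ge2\lambda\min_s(s^2+|r-s|^2)=\lambda r^2$, whence
\begin{equation}\label{e:coercive}
\mathcal E_n(v):=\Psi_n(v)-\frac\lambda2\|v\|_2^2
\ge\frac12\|\nabla v\|_2^2+\frac\lambda2\|v\|_2^2 .
\end{equation}
We look for $\chi_n$ and $w_n$, with values in $V_n$, such that
\begin{equation}\label{e:galerkin}
\chi_n'+AP_n\alpha(w_n)=0,\qquad
w_n=A\chi_n+P_n\beta_n(\chi_n)-\lambda\chi_n,\qquad
\chi_n(0)=P_n\chi_0 .
\end{equation}
This is an ordinary differential equation for $\chi_n$ with a locally
Lipschitz vector field, so it has a maximal $C^1$ solution. Testing the first
equation by $1$ gives $m(\chi_n)\equiv m_0$. By Lemma~\ref{l:1}(ii), at every
time we have
\begin{equation}\label{e:key}
\Psi_n(\chi_n)+(w_n+\lambda\chi_n,v-\chi_n)\le\Psi(v)
\qquad\text{for all }v\in V.
\end{equation}
Below, $C$ denotes constants independent of $n$ and $t$.

\subsection{A priori estimates}

\paragraph{First a priori estimate.}
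From \eqref{e:galerkin} we get
\[
\frac{\mathrm d}{\mathrm dt}\mathcal E_n(\chi_n)=(w_n,\chi_n')=-D_n,
\qquad\text{where}\quad D_n:=\io\alpha'(w_n)|\nabla w_n|^2 .
\]
Moreover, $\mathcal E_n(P_n\chi_0)\le\Psi(\chi_0)<\infty$ by
Lemma~\ref{l:1}(i). In view of \eqref{e:coercive}, the solution exists on the
whole of $[0,T]$, and
\begin{equation}\label{e:est1}
\max_{[0,T]}\|\chi_n\|_V^2+\int_0^TD_n\le C.
\end{equation}

\paragraph{Second a priori estimate.}
The bijection $g(r):=|r|^pr$ of $\R$ satisfies
$|r-s|^{p+1}\le2^p|g(r)-g(s)|$. Define $c_n(t)\in\R$ by $g(c_n)=m(g(w_n))$.
The Poincar\'e-Sobolev inequality and \eqref{H1} give
\begin{equation}\label{e:osc}
\|w_n-c_n\|_{6p+6}^{p+1}\le2^p\|g(w_n)-m(g(w_n))\|_6
\le C\|\nabla g(w_n)\|_2\le CD_n^{1/2}.
\end{equation}
To bound $c_n$, fix $d>0$ with $m_0\pm d\in I$, and take the two constants
$v=m_0\pm d$ in \eqref{e:key}. Since $m(\chi_n)=m_0$ and $\Psi_n\ge0$, we
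obtain from \eqref{e:est1}
\[
\pm d\,|\Omega|\,c_n\le\Psi(v)-(w_n-c_n+\lambda\chi_n,v-\chi_n)
\le C(1+\|w_n-c_n\|_2).
\]
Together with \eqref{e:osc}, this shows that
$\|w_n\|_{6p+6}^{2p+2}\le C(1+D_n)$. We also have
$C_1\|\nabla w_n\|_2^2\le D_n$. Therefore
\begin{equation}\label{e:est2}
\|w_n\|_{L^{2p+2}(0,T;L^{6p+6}(\Omega))}+\|w_n\|_{L^2(0,T;V)}\le C.
\end{equation}
As $|\alpha(r)|\le C(1+|r|^{2p+1})$ and
$\|\chi_n'\|_{Z'}\le C\|\alpha(w_n)\|_2$, it follows that
\begin{equation}\label{e:est3}
\|\alpha(w_n)\|_{L^{\rho_p}(0,T;L^{\kappa_p}(\Omega))}
+\|\chi_n'\|_{L^{\rho_p}(0,T;Z')}\le C.
\end{equation}

\subsection{Passage to the limit}

By \eqref{e:est1}, \eqref{e:est3}, and the Aubin-Lions-Simon lemma, we may
pass to a subsequence such that $\chi_n\to\chi$ in $C^0([0,T];H)$. Then
$\chi\in L^\infty(0,T;V)$, $\chi(0)=\chi_0$, and $\chi_n(t)\weakto\chi(t)$ in
$V$ for every $t$.

\paragraph{The second equation.}
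By \eqref{e:est2} and Fatou's lemma, the function
$M(t):=\liminf_n\|w_n(t)\|_V$ belongs to $L^2(0,T)$. Fix $t$ with
$M(t)<\infty$, so that $\{w_n(t)\}$ has weakly convergent subsequences in $V$.
Let $\omega$ be the limit of any of them. Along that subsequence,
Lemma~\ref{l:1}(iii) allows us to pass to the limit in \eqref{e:key}. We
obtain \eqref{e:vi} with $u=\chi(t)$ and
$z=\omega+\lambda\chi(t)\in L^6(\Omega)$. By Lemma~\ref{l:2}, $\chi(t)\in I$
a.e.\ in $\Omega$, and
\begin{equation}\label{e:ident}
\omega=A\chi(t)+\phi(\chi(t))=:w(t),\qquad
\|A\chi(t)\|_6\le2\|w(t)+\lambda\chi(t)\|_6 .
\end{equation}
In particular, $\omega$ does not depend on the subsequence. Hence
$\|w(t)\|_V\le M(t)$ and, by the Rellich theorem,
\begin{equation}\label{e:unique}
\text{every subsequence of $\{w_n(t)\}$ bounded in $V$ converges to $w(t)$ in
$H$.}
\end{equation}
The formula defining $w$ shows that $t\mapsto(w(t),e_j)$ is measurable for
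each $j$. Thus $w\in L^2(0,T;V)$, and \eqref{e:2} holds.

\paragraph{Strong convergence of the chemical potentials.}
For $\eps>0$, let
\[
f_n(t):=\big(\|w_n(t)-w(t)\|_2-\eps\|w_n(t)\|_V^2\big)^+
\le\|w(t)\|_2+\frac1{4\eps}.
\]
Fix again $t$ with $M(t)<\infty$. If $f_n(t)>0$, then
$\eps\|w_n(t)\|_V^2<\|w_n(t)\|_V+\|w(t)\|_2$. So the $w_n(t)$ with $f_n(t)>0$
are bounded in $V$, and \eqref{e:unique} implies $f_n(t)\to0$. By dominated
convergence and \eqref{e:est2},
\[
\limsup_{n\to\infty}\int_0^T\|w_n-w\|_2
\le\limsup_{n\to\infty}\int_0^T\big(f_n+\eps\|w_n\|_V^2\big)\le C\eps,
\]
with $C$ independent of $\eps$. Hence $w_n\to w$ in $L^1(0,T;H)$ and, along a
further subsequence, a.e.\ in $\Omega\times(0,T)$.

\paragraph{The first equation.}
We now have $\alpha(w_n)\to\alpha(w)$ a.e. By \eqref{e:est3}, this convergence
also holds weakly in the reflexive space
$L^{\rho_p}(0,T;L^{\kappa_p}(\Omega))$, which completes the proof of
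\eqref{e:regw}. For $j<n$, \eqref{e:galerkin} gives
\[
(\chi_n(t)-\chi_0,e_j)+\int_0^t(\alpha(w_n),Ae_j)=0 .
\]
Let $n\to\infty$. Since the $e_j$ span a dense subspace of $Z$, we find
$\chi(t)=\chi_0-\int_0^tA\alpha(w)$ in $Z'$. By \eqref{e:A}, this proves
\eqref{e:1} and the regularity of $\chi_t$ in \eqref{e:regchi}. Finally,
$w\in L^{2p+2}(0,T;L^6(\Omega))$ by \eqref{e:est2}, so \eqref{e:ident} and
elliptic regularity give $\chi\in L^{2p+2}(0,T;Z\cap W^{2,6}(\Omega))$.
\qed

\section{Proof of Theorem~\ref{th:2}}\label{s:5}

We may suppose that $0\in\Omega$. With $R:=2\operatorname{diam}\Omega$, let
\[
\chi_0(x):=\frac{|x|^{-1/2}}{\log(R/|x|)} .
\]
Then $|\nabla\chi_0|\le C|x|^{-3/2}/\log(R/|x|)$, which is square integrable on
$\Omega$. Thus $\chi_0\in V\subset L^4(\Omega)$, and \eqref{e:datum} holds.

Suppose that a solution with $\chi(0)=\chi_0$ has
$\alpha(w)\in L^\eta(0,T;L^{\kappa_p}(\Omega))$ for some $\eta>\rho_p$, which we
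may take finite. By \eqref{H1}, $w\in L^{(2p+1)\eta}(0,T;L^{6p+6}(\Omega))$.
Since $V\subset L^6(\Omega)$, we also have $\phi(\chi)\in L^\infty(0,T;H)$.

Fix a smooth function $\zeta\ge0$, $\zeta\not\equiv0$, supported in
$\{1<|x|<2\}$. For small $\ell>0$, set
\[
\zeta_\ell(x):=\ell^{-1/2}\zeta(x/\ell),\qquad
y_\ell(t):=-(\chi(t),\Delta\zeta_\ell).
\]
We estimate $y_\ell(0)$ in two incompatible ways.

\paragraph{Lower bound.}
We change variables and use $-\Delta|x|^{-1/2}=\frac14|x|^{-5/2}$. As
$\ell\searrow0$,
\begin{equation}\label{e:lower}
|\log\ell|\,y_\ell(0)
=-\int_{\R^3}\frac{|\log\ell|}{\log(R/(\ell|x|))}\,|x|^{-1/2}\Delta\zeta
\ \longrightarrow\ \frac14\int_{\R^3}|x|^{-5/2}\zeta>0 .
\end{equation}

\paragraph{Upper bound.}
By \eqref{e:1} and \eqref{e:2}, $y_\ell$ is absolutely continuous and
\[
y_\ell=(w-\phi(\chi),\zeta_\ell),\qquad
y_\ell'=-(\alpha(w),\Delta^2\zeta_\ell)\qquad\text{a.e.\ in }(0,T).
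\]
Let $\theta:=1/(2p+2)$ and $\tau:=\ell^{5p+4}$, so that
$\tau^\theta=\ell^{5/2-\theta}$. Writing $q'$ for the conjugate exponent of
$q$, we have by scaling
\[
\|\zeta_\ell\|_2\le C\ell,\qquad
\|\zeta_\ell\|_{(6p+6)'}\le C\tau^{\theta},\qquad
\|\Delta^2\zeta_\ell\|_{\kappa_p'}\le C\tau^{-\theta}.
\]
For $\tau<T$, H\"older's inequality in space and time then gives
\[
|y_\ell(0)|\le\frac1\tau\int_0^\tau|y_\ell|+\int_0^\tau|y_\ell'|
\le C\Big(\ell+\tau^{\theta-\frac1{(2p+1)\eta}}
+\tau^{1-\theta-\frac1\eta}\Big),
\]
with $C$ independent of $\ell$. Both exponents of $\tau$ are positive because
$\eta>\rho_p$. Hence $|\log\ell|\,y_\ell(0)\to0$, which contradicts
\eqref{e:lower}.
\qed

\end{document}
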